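# A short proof of Perfekt's theorem on the three-dimensional wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfekt determined the spectrum of the double layer potential of an infinite wedge in $\mathbb R^3$, on weighted $L^2$ spaces and on the energy space. We give a short elementary proof for all angles and the full range of weights. When a face of the wedge is given its hyperbolic metric, both layer potentials become convolutions with radial kernels. Such convolutions commute, and integration along the edge turns them into convolutions on the real line. The proof produces the resolvent and the eigenfunctions explicitly, and it settles two points that Perfekt left open.

## 1. Introduction

### The theorems

Fix $0<\alpha<2\pi$ with $\alpha\ne\pi$. Let $\Gamma$ be the boundary of the wedge $\{(x\cos\theta,x\sin\theta,z):x>0,\ 0<\theta<\alpha\}$, with surface measure $dS$ and outer normal $n$. Each face is a copy of $H=\{(x,z):x>0,\ z\in\mathbb R\}$, where $x$ is the distance to the edge. Put $L^{2,a}=L^2(\Gamma,x^a\,dS)$ and

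$$\mathbb Kf(\mathbf r)=\frac1{2\pi}\int_\Gamma\frac{(\mathbf r-\mathbf r')\cdot n(\mathbf r)}{|\mathbf r-\mathbf r'|^3}f(\mathbf r')\,dS(\mathbf r').$$

The adjoint $\mathbb K^*$ with respect to the unweighted pairing is the double layer potential. With respect to the two faces,

$$\mathbb K=\begin{pmatrix}0&K\\K&0\end{pmatrix},\qquad Kf(x,z)=\frac{\sin\alpha}{2\pi}\int_H\frac{u\,f(u,v)\,du\,dv}{(x^2+u^2-2xu\cos\alpha+(z-v)^2)^{3/2}}.\tag{1}$$

The coordinate formula in [P] has the opposite sign, which affects neither theorem below.

The energy space $\mathcal E$ is the completion of the compactly supported functions in $L^2(\Gamma)$ under the inner product

$$\langle f,g\rangle_{\mathcal E}=\iint\frac{f(\mathbf r')\overline{g(\mathbf r)}}{4\pi|\mathbf r-\mathbf r'|}\,dS(\mathbf r')\,dS(\mathbf r).$$

The function

$$m(\nu)=\frac{\sin((\pi-\alpha)\nu)}{\sin\pi\nu}$$

is even and holomorphic in the strip $|\operatorname{Re}\nu|<1$, and it decays exponentially at both ends of the strip. For $|s|<1$ put

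$$\Omega_s=\{m(\nu):|\operatorname{Re}\nu|<|s|\},\qquad \Lambda_s=\{m(\nu):|\operatorname{Re}\nu|\le|s|\}\cup\{0\}.$$

For $s\neq0$ the compact set $\Lambda_s$ is the closure of $\Omega_s$. The set $\Lambda_0$ is the segment from $0$ to $1-\alpha/\pi$.

**Theorem 1.** *Let $-1<a<3$ and $s=(a-1)/2$.*

1. *On $L^{2,a}$, the spectrum and the essential (Fredholm) spectrum of $\mathbb K$ both equal $\Lambda_s\cup-\Lambda_s$. The norm and the spectral radius both equal $|m(s)|$.*
2. *Each $\lambda\in\Omega_s\cup-\Omega_s$ is an eigenvalue of infinite multiplicity of $\mathbb K$ on $L^{2,a}$ if $a>1$, and of $\mathbb K^*$ on $L^{2,-a}$ if $a<1$.*
3. *On $L^{2,1}$, the operator $\mathbb K$ is self-adjoint, with spectrum $I=[-|1-\alpha/\pi|,\,|1-\alpha/\pi|]$.*

**Theorem 2.** *The operator $\mathbb K$ extends to a bounded self-adjoint operator on $\mathcal E$, which is unitarily equivalent to $\mathbb K$ on $L^{2,1}$. In particular, its spectrum and essential spectrum equal $I$.*

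These statements contain Perfekt's Theorems A and B and his weighted Theorem 10 [P]. He describes $\Lambda_s$ as a closed curve together with its inside, and Section 5 checks that the descriptions agree. His assertions about generalized eigenfunctions follow from part 2, because $\Lambda_s\setminus\{0\}\subset\Omega_{s'}$ when $|s|<s'<1$.

### Earlier work

The edge modes of a dielectric wedge were found by separation of variables in [DM]. Fabes, Jodeit and Lewis [FJL] and Qiao [Q] viewed $K$ as a convolution on the $ax+b$ group and proved its boundedness. The curves that bound the spectrum come from the planar problem; see [M]. Finite-energy solvability outside the critical interval is due to Grachev and Maz'ya [GM]; for a variational approach to such problems see [BCC].

The full result is due to Perfekt [P], and I know of no other proof of it. The later work [LP] on polyhedra builds on [P].

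### What is new

The main contribution is the proof. It uses the invariance of $K$ under all isometries of the hyperbolic plane, of which $ax+b$ is only a subgroup. This makes the analysis commutative and scalar.

| Step | In [P] | Here |
|---|---|---|
| Reduction | Plancherel theorem for $ax+b$; multipliers on the Hilbert–Schmidt class | The substitution $F=x^{3/2}f$ |
| Eigenvalues | Bessel asymptotics; compact perturbation; index theory of Mellin pseudodifferential operators | A formula for the eigenfunctions |
| No other spectrum | Index zero, and a separate proof that eigenvalues are real | A formula for the resolvent |
| Plemelj's identity | Exhaustion by bounded Lipschitz surfaces; weighted $L^p$ bounds | Radial kernels commute |
| Energy spectrum | Symmetrization and functional calculus, using the Dahlberg–Kenig theorem and interpolation | Symmetrization and polar decomposition |

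No result of [P] is used, nor any spectral or Plancherel theory of the hyperbolic plane.

Two conclusions also appear to be new. The unitary equivalence in Theorem 2 is suggested in [P, §5] but not proved there. Proposition 6 shows that $\mathbb K$ has no eigenvalues on $L^2(\Gamma)$, which answers the question following Theorem A in [P].

The tools are classical. Lemmas 3 and 4 are versions of Selberg's calculus of point-pair invariants [S], and we prove them in full. Spectra that are images of strips are familiar from $L^p$ theory on hyperbolic space [T]. The symmetrization argument is that of Krein [Kr] and Lax [L], and is also used in [P]. The idea of comparing $\mathcal E$ with $L^{2,1}$ is Perfekt's.

## 2. Radial kernels

Give $H$ the hyperbolic metric $(dx^2+dz^2)/x^2$, with distance $d$ and area $d\mu=x^{-2}dx\,dz$. For $p=(x,z)$ and $q=(u,v)$,

$$\omega(p,q):=2\cosh d(p,q)=\frac{x^2+u^2+(z-v)^2}{xu}.$$

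If $p$ and $q$ are placed on two half-planes that meet along the $z$-axis at angle $\theta$, their Euclidean distance is

$$\sqrt{xu}\,\sqrt{\omega(p,q)-2\cos\theta}.\tag{2}$$

For a Borel function $k$ on $[2,\infty)$ define

$$T_kF(p)=\int_Hk(\omega(p,q))F(q)\,d\mu(q).$$

This operator commutes with every isometry of $H$. The substitution $F=x^{3/2}f$ maps $L^2(H,x^a\,dx\,dz)$ unitarily onto $X_s=L^2(H,x^{2s}d\mu)$. By (1) and (2), it turns $K$ into

$$T=T_{k_\alpha},\qquad k_\alpha(y)=\frac{\sin\alpha}{2\pi}(y-2\cos\alpha)^{-3/2}.$$

Define the Abel transform $Ak$, the profile $k^\flat$ and the symbol $\hat k$ by

$$Ak(y)=\int_{\mathbb R}k(y+w^2)\,dw,\qquad k^\flat(t)=Ak(2\cosh t),\qquad \hat k(\nu)=\int_{\mathbb R}k^\flat(t)e^{\nu t}\,dt.$$

They arise by integrating along the edge: the substitution $v=z+w\sqrt{xu}$ gives

$$\int_{\mathbb R}k(\omega(p,q))\,dv=\sqrt{xu}\;k^\flat(\log(u/x)).\tag{3}$$

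Let $\mathcal R_s$ be the space of kernels, modulo equality almost everywhere, for which

$$\|k\|_s:=\int_{\mathbb R}|k|^\flat(t)\cosh(st)\,dt<\infty.$$

For the wedge, $\int_{\mathbb R}(c+w^2)^{-3/2}dw=2/c$ gives

$$k_\alpha^\flat(t)=\frac{\sin\alpha}{2\pi(\cosh t-\cos\alpha)},\qquad \hat k_\alpha=m,\qquad \|k_\alpha\|_s=|m(s)|\quad(|s|<1).\tag{4}$$

The middle formula is a classical integral: shift the contour by $2\pi i$ and collect the residues at $i\alpha$ and $i(2\pi-\alpha)$. The last formula holds because $k_\alpha$ has constant sign.

Any two pairs of points of $H$ at the same distance are congruent. Hence, for $k,l\ge0$, the integral

$$(k*l)(\omega(p,q)):=\int_Hk(\omega(p,w))\,l(\omega(w,q))\,d\mu(w)\in[0,\infty]$$

does depend only on $\omega(p,q)$. Exchanging $p$ and $q$ gives

$$k*l=l*k.\tag{5}$$

**Lemma 3.** *Let $k,l\in\mathcal R_s$ and $|\operatorname{Re}\nu|\le|s|$.*

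* *(a) $T_k$ is bounded on $X_s$, with norm at most $\|k\|_s$.*
* *(b) $T_kx^{1/2+\nu}=\hat k(\nu)\,x^{1/2+\nu}$, and the integral converges absolutely.*
* *(c) The product $*$ extends bilinearly to a commutative product on $\mathcal R_s$, with $T_kT_l=T_{k*l}$ and $\widehat{k*l}=\hat k\,\hat l$.*

*Proof.* (a) Consider, more generally, the operator $B$ with kernel $b(\log(u/x))\,k(\omega(p,q))$. Put $\phi_F(x)=x^{-1/2}\|F(x,\cdot)\|_{L^2(\mathbb R)}$, so that $\|F\|_{X_0}=\|\phi_F\|_{L^2(dx/x)}$. By (3) and Young's inequality in $z$,

$$\phi_{BF}(x)\le\int_0^\infty\big(|b|\,|k|^\flat\big)(\log(u/x))\,\phi_F(u)\,\frac{du}u.$$

Young's inequality in $\log x$ now gives

$$\|B\|_{X_0\to X_0}\le\int_{\mathbb R}|b(t)|\,|k|^\flat(t)\,dt.\tag{6}$$

For $b(t)=e^{-st}$ we have $B=x^sT_kx^{-s}$, which is unitarily equivalent to $T_k$ on $X_s$.

(b) Use (3) and substitute $u=xe^t$.

(c) For $k,l\ge0$, Tonelli's theorem gives $T_kT_l=T_{k*l}$ on nonnegative functions. Applying this to $x^{1/2+s}$ gives $\|k*l\|_s=\|k\|_s\|l\|_s<\infty$. So the identity and (5) extend by linearity. Applying the identity to $x^{1/2+\nu}$ gives the formula for the symbol. ∎

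**Lemma 4.**

* *(a) If $k\in\mathcal R_s$ and $\hat k=0$ on $i\mathbb R$, then $k=0$.*
* *(b) Let $h$ be even and holomorphic near a closed strip $|\operatorname{Re}\nu|\le\gamma$ with $\gamma>|s|$, and let $h$ decay exponentially at the ends of the strip. Then some $\rho\in\mathcal R_s$ satisfies $\hat\rho=h$ on $i\mathbb R$.*

*Proof.* (a) By uniqueness of Fourier transforms, $Ak(y)=\int_y^\infty k(w)(w-y)^{-1/2}dw$ vanishes almost everywhere. The elementary integral

$$\int_c^w\frac{dy}{y\sqrt{(y-c)(w-y)}}=\frac\pi{\sqrt{cw}}$$

and Fubini's theorem give, for every $c\ge2$,

$$\frac\pi{\sqrt c}\int_c^\infty\frac{k(w)}{\sqrt w}\,dw=\int_c^\infty\frac{Ak(y)}{y\sqrt{y-c}}\,dy=0.$$

Fubini's theorem applies because, for $|k|$ and $c=2$, the middle integral equals $\int_0^\infty|k|^\flat(t)\frac{\cosh(t/2)}{\cosh t}\,dt<\infty$. Hence $k=0$.

(b) The function

$$g(t)=\frac1{2\pi i}\int_{i\mathbb R}h(\nu)e^{-\nu t}\,d\nu$$

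is smooth and even. Moving the contour to $\operatorname{Re}\nu=\pm\gamma$ gives $|g(t)|+|g'(t)|\le Ce^{-\gamma|t|}$. Define $G$ by $G(2\cosh t)=g(t)$, and put

$$\rho=-\frac1\pi A(G').$$

Polar coordinates show that $A^2\psi(y)=\int_{\mathbb R^2}\psi(y+|w|^2)\,dw=\pi\int_y^\infty\psi$ for integrable $\psi$. Therefore

$$|\rho|^\flat(t)\le\int_{2\cosh t}^\infty|G'|=\int_{|t|}^\infty|g'|\le C'e^{-\gamma|t|},\qquad A\rho=G.$$

So $\rho\in\mathcal R_s$ and $\rho^\flat=g$. Fourier inversion gives $\hat\rho=h$ on $i\mathbb R$. ∎

## 3. Proof of Theorem 1

Taking sums and differences over the two faces shows that $\mathbb K$ on $L^{2,a}$ is unitarily equivalent to $T\oplus(-T)$ on $X_s\oplus X_s$. We therefore study $T$.

**Step 1: the resolvent.** Let $\lambda\notin\Lambda_s$. Since $\lambda\ne0$ and $m$ vanishes at infinity, $\lambda-m$ has no zeros in a slightly wider strip. Lemma 4(b) gives $\rho\in\mathcal R_s$ with symbol $m/(\lambda-m)$. The kernel $\lambda\rho-k_\alpha-k_\alpha*\rho$ has symbol zero, so it vanishes by Lemma 4(a). Thus

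$$(\lambda-T)(1+T_\rho)=(1+T_\rho)(\lambda-T)=\lambda.$$

Hence the spectrum of $T$ on $X_s$ is contained in $\Lambda_s$.

**Step 2: the eigenfunctions.** Let $s>0$ and $\lambda=m(\nu)\in\Omega_s$. Since $m$ is even, we may assume $0\le\tau:=\operatorname{Re}\nu<s$. The inversion $p\mapsto p/|p|^2$ and the translations in $z$ are isometries of $H$. By Lemma 3(b), the function

$$Q(x,z)=\Big(\frac x{x^2+z^2}\Big)^{1/2+\nu}$$

and all its translates in $z$ therefore satisfy $TQ=\lambda Q$. So does

$$E(x,z)=\int_{\mathbb R}Q(x,z-b)\,\varphi'(b)\,db,\qquad\varphi\in C_c^\infty(\mathbb R).\tag{7}$$

Here Fubini's theorem applies because $T_{|k_\alpha|}|Q|=|m(\tau)|\,|Q|$.

We check that $E\in X_s$. Put $\delta=(s-\tau)/2\in(0,\frac12)$. Since $Q(x,z)=x^{-1/2-\nu}Q(1,z/x)$,

$$\|Q(x,\cdot)\|_{L^{1/(1-\delta)}}=C_1x^{1/2-\tau-\delta},\qquad\|\partial_zQ(x,\cdot)\|_{L^2}=C_2x^{-1-\tau},$$

with finite constants. As a function of $z$, $E$ is the convolution of $Q$ with $\varphi'$, and also of $\partial_zQ$ with $\varphi$. Young's inequality gives

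$$x^{s-1/2}\|E(x,\cdot)\|_{L^2}\le C\min\big(x^{\delta},\,x^{2\delta-3/2}\big).$$

The right side lies in $L^2(dx/x)$, so $E\in X_s$.

The map $\varphi\mapsto E$ is injective. Indeed, $E$ is continuous, and if $E(1,\cdot)=0$, then the Fourier transform of $\varphi'$ vanishes on a set of positive measure. That transform is entire, so $\varphi=0$. Hence $\lambda$ is an eigenvalue of infinite multiplicity.

**Step 3: the essential spectrum.** For $s>0$, Step 2 shows that the essential spectrum of $T$ on $X_s$ contains $\Omega_s$, and hence its closure $\Lambda_s$.

Under the pairing $\int FG\,d\mu$, the operator $T$ on $X_{-s}$ is the transpose of $T$ on $X_s$. So the same inclusion holds for $s<0$.

For $s=0$, let $\varepsilon\downarrow0$. The operators $x^\varepsilon Tx^{-\varepsilon}$ on $X_0$ have essential spectrum containing $\Lambda_\varepsilon\supset\Lambda_0$. They converge to $T$ in norm, by (6) with $b(t)=e^{-\varepsilon t}-1$. Since the Fredholm operators form an open set, the essential spectrum of $T$ contains $\Lambda_0$.

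**Conclusion.** Steps 1 and 3 identify both spectra. The norm is at most $|m(s)|$ by Lemma 3(a) and (4), and $m(s)$ lies in the spectrum. This proves part 1.

By (1), $\mathbb K^*=x\,\mathbb K\,x^{-1}$. So $\mathbb K^*$ on $L^{2,-a}$ is unitarily equivalent to $\mathbb K$ on $L^{2,2-a}$, and Step 2 proves both cases of part 2.

The kernel of $T$ is real and symmetric, so $T$ is self-adjoint on $X_0$. This proves part 3. ∎

## 4. Proof of Theorem 2

**Step 1: a common domain.** Let $\mathcal D=L^1(\Gamma)\cap L^2(\Gamma)\cap L^{2,1}$, with the sum of the three norms. The compactly supported $L^2$ functions are dense in $\mathcal D$. We have

$$\int_H|f|\,dx\,dz=\int_H|F|\,x^{1/2}d\mu,\qquad T_{|k_\alpha|}x^{1/2}=|m(0)|\,x^{1/2}.$$

Hence $\mathbb K$ is bounded on $L^1(\Gamma)$, and so on $\mathcal D$.

Split the energy kernel at $|\mathbf r-\mathbf r'|=1$ and apply Schur's test to the near part. This shows that the energy integral converges absolutely on $\mathcal D$, with

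$$|\langle f,g\rangle_{\mathcal E}|\le\|f\|_2\|g\|_2+\|f\|_1\|g\|_1.$$

Writing $1/(4\pi|\mathbf r|)$ as the time integral of the heat kernel gives the classical formula

$$\|f\|_{\mathcal E}^2=(2\pi)^{-3}\int_{\mathbb R^3}|\mathcal F(f\,dS)(\eta)|^2\,|\eta|^{-2}\,d\eta,\tag{8}$$

where $\mathcal F$ is the Fourier transform. Thus $\mathcal E$ is a space of distributions on $\mathbb R^3$ in which $\mathcal D$ is dense. Each $g\in\mathcal E$ satisfies $|g(\psi)|\le\|g\|_{\mathcal E}\|\nabla\psi\|_2$ for test functions $\psi$.

**Step 2: symmetry and boundedness.** Let $l_\theta(y)=(4\pi)^{-1}(y-2\cos\theta)^{-1/2}$. By (2), after the substitution $F=x^{3/2}f$, the energy form and $\mathbb K$ have the following matrices of radial kernels with respect to $\mu$:

$$\begin{pmatrix}l_0&l_\alpha\\l_\alpha&l_0\end{pmatrix},\qquad\begin{pmatrix}0&k_\alpha\\k_\alpha&0\end{pmatrix}.$$

These matrices commute by (5). This is Plemelj's identity:

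$$\langle\mathbb Kf,g\rangle_{\mathcal E}=\langle f,\mathbb Kg\rangle_{\mathcal E}\qquad(f,g\in\mathcal D).$$

The integrals converge absolutely, because each kernel has constant sign and $|f|,|g|\in\mathcal D$.

Let $M$ be the norm of $\mathbb K$ on $\mathcal D$. Take $f\in\mathcal D$ with $\|f\|_{\mathcal E}=1$, and put $c_n=\|\mathbb K^nf\|_{\mathcal E}$. Symmetry and the Cauchy–Schwarz inequality give $c_n^2\le c_{n-1}c_{n+1}$. Hence

$$c_1^n\le c_n\le M^n\|f\|_{\mathcal D}\qquad\text{for all }n,$$

and so $c_1\le M$. Therefore $\mathbb K$ extends to a bounded self-adjoint operator on $\mathcal E$.

**Step 3: unitary equivalence.** Let $\mathcal G$ be the closure of $\{(f,f):f\in\mathcal D\}$ in $L^{2,1}\oplus\mathcal E$. It is invariant under $\mathbb K\oplus\mathbb K$, whose restriction $B$ to $\mathcal G$ is self-adjoint. The coordinate projections $\mathcal G\to L^{2,1}$ and $\mathcal G\to\mathcal E$ have dense range. We claim that both are injective.

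If $(f,g)\in\mathcal G$, then $\int f\psi\,dS=g(\psi)$ for every test function $\psi$ supported away from the edge. So $g=0$ implies $f=0$.

Conversely, these test functions approximate any test function $\psi$ in the norm $\|\nabla\cdot\|_2$. To see this, choose a smooth $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Then $\chi(\varepsilon\log x)\psi\to\psi$ in that norm as $\varepsilon\downarrow0$, because

$$\int_0^\infty|\partial_x\chi(\varepsilon\log x)|^2\,x\,dx=\varepsilon\|\chi'\|_2^2\to0.$$

So $f=0$ implies $g=0$, which proves the claim.

Let $J$ be either projection, with polar decomposition $J=U|J|$. Since $J$ is injective with dense range, $U$ is unitary and $|J|$ has dense range. The relation $JB=\mathbb KJ$ and its adjoint show that $B$ commutes with $J^*J$, and hence with $|J|$. So $UB|J|=\mathbb KU|J|$, which gives $UB=\mathbb KU$.

Both realizations of $\mathbb K$ are thus unitarily equivalent to $B$. Theorem 1 gives the spectra. ∎

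## 5. The boundary curves

It remains to match our description of the spectrum with the wording of [P]. For $0<s<1$ let

$$\Sigma_s=\{m(s+i\xi):\xi\in\mathbb R\}\cup\{0\}.$$

Perfekt's curve $\Sigma_{\alpha,a}$ is $-\Sigma_s$ with $s=|a-1|/2$. He quotes its shape from [M]; we include a proof.

**Lemma 5.** *$\Sigma_s$ is a Jordan curve with inside $\Omega_s$. Every nonzero interior point of $\Lambda_s\cup-\Lambda_s$ lies in $\Omega_s\cup-\Omega_s$.*

*Proof.* Changing the sign of $m$ if necessary, assume $\beta=\pi-\alpha\in(0,\pi)$. For $\nu=s+i\xi$,

$$|m(\nu)|^2=\frac{\sin^2\beta s+\sinh^2\beta\xi}{\sin^2\pi s+\sinh^2\pi\xi}.$$

Numerator and denominator are power series in $\xi^2$ with positive coefficients. The ratios of corresponding coefficients are $\sin^2\beta s/\sin^2\pi s>(\beta/\pi)^2>(\beta/\pi)^4>\cdots$. So $|m|$ is strictly decreasing in $|\xi|$.

With $\alpha'=2\pi-\alpha$,

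$$2|\sin\pi\nu|^2\operatorname{Im}m(\nu)=\sin\alpha s\,\sinh\alpha'\xi-\sin\alpha's\,\sinh\alpha\xi.$$

This is positive for $\xi>0$, because $\frac{\sin\alpha s}\alpha>\max\big(0,\frac{\sin\alpha's}{\alpha'}\big)$ and $\frac{\sinh\alpha'\xi}{\alpha'}>\frac{\sinh\alpha\xi}\alpha$. Hence $\Sigma_s$ is a Jordan curve.

The set $\Omega_s$ is nonempty, open and bounded, and its boundary lies in $\Sigma_s$. It therefore misses the outside of $\Sigma_s$. Being open, it also misses $\Sigma_s$, and so it equals the inside.

Now let $\lambda\ne0$ lie in $\Lambda_s\cup-\Lambda_s$ but inside neither curve. If it lies on just one curve, it is a limit of points outside both. If it lies on both, the monotonicity of $|m|$ forces $\lambda=-\bar\lambda$. But $\operatorname{Re}m(s+i\xi)$ has the sign of

$$\sin\beta s\,\sin\pi s+\cos\beta s\,\cos\pi s\,\tanh\beta\xi\,\tanh\pi\xi,$$

which vanishes for at most one value of $|\xi|$. So the ray $\{t\lambda:t>1\}$ lies outside both curves. In neither case is $\lambda$ an interior point. ∎

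Theorems A and B of [P] exclude $\lambda=0$ from their eigenvalue assertions. Theorem 10 of [P] should be read in the same way. Its proof treats the points inside one of the two curves, and Proposition 6(a) below shows that $0$ is never an eigenvalue.

## 6. Complements

Nothing in this section is needed for Theorems 1 and 2.

**Proposition 6.** *(a) For $-1<a<3$, the operator $\mathbb K$ is injective on $L^{2,a}$. (b) For $-1<a<1$, it has no eigenvalues on $L^{2,a}$.*

*Proof.* (a) Let $Kf=0$, and let $\theta$ lie strictly between $\alpha$ and $\pi$. Lemma 4, with $h(\nu)=\sin((\pi-\theta)\nu)/\sin((\pi-\alpha)\nu)$, gives $k_\theta=\rho*k_\alpha$ for some $\rho\in\mathcal R_s$. So $K_\theta f=0$, where $K_\theta$ is the operator (1) for the angle $\theta$.

Up to sign, $xK_\theta f(x,z)$ is the half-space Poisson integral of $uf(u,v)\mathbf 1_{u>0}$ at the point $(x\cos\theta,x\sin\theta,z)$. This harmonic function vanishes on an open set, hence identically. So $f=0$.

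(b) Let $0<\tau<s<1$, and suppose that $F\in X_{-s}$ satisfies $TF=\lambda F$. If $\operatorname{Re}\nu=\tau$ and $m(\nu)\ne\lambda$, then $\int FE\,d\mu=0$ for all the eigenfunctions (7).

Let a tilde denote the Fourier transform in $z$. The gamma integral gives $Q=c_\nu\int_0^\infty e^{-w(x+z^2/x)}w^{\nu-1/2}dw$ with $c_\nu\ne0$. Hence

$$\tilde Q(x,\zeta)=c_\nu\sqrt{\pi x}\int_0^\infty e^{-x(w+\zeta^2/(4w))}w^{\nu-1}\,dw.$$

By Plancherel's theorem in $z$, we get $\int\zeta\,\tilde\varphi(-\zeta)\,\Phi(\zeta,\nu)\,d\zeta=0$ for every $\varphi\in C_c^\infty(\mathbb R)$, where

$$\Phi(\zeta,\nu)=\int_0^\infty L_\zeta\Big(w+\frac{\zeta^2}{4w}\Big)w^{\nu-1}\,dw,\qquad L_\zeta(c)=\int_0^\infty e^{-cx}x^{-3/2}\tilde F(x,\zeta)\,dx.$$

To justify the changes of order, put $N(\zeta)^2=\int_0^\infty|\tilde F(x,\zeta)|^2x^{-2s-2}dx$, so that $N\in L^2(\mathbb R)$. By Cauchy–Schwarz, the integrals defining $L_\zeta$ and $\Phi$ converge absolutely, with bounds $CN(\zeta)c^{-s}$ and $CN(\zeta)|\zeta|^{\tau-s}$.

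Thus $\Phi(\cdot,\nu)=0$ almost everywhere. Using a countable dense set of $\nu$ and continuity, we find that $\Phi(\zeta,\cdot)$ vanishes on the whole line $\operatorname{Re}\nu=\tau$ for almost every $\zeta$. Uniqueness of Mellin transforms gives $L_\zeta=0$ on $[|\zeta|,\infty)$. Uniqueness of Laplace transforms then gives $F=0$. ∎

**Remark.** To interpret Theorem B in Sobolev spaces, Perfekt shows that $\mathcal E\simeq\dot H^{-1/2}(\Gamma)$ for every Lipschitz graph $\Gamma=\{(y,\gamma(y)):y\in\mathbb R^2\}$ [P, Theorem 14]. This also follows directly from (8), which says that

$$\|f\|_{\mathcal E}=\sup\Big\{\Big|\int f\psi\,dS\Big|:\ \psi\text{ Lipschitz with compact support in }\mathbb R^3,\ \|\nabla\psi\|_2\le1\Big\}.$$

The shear $(y,t)\mapsto(y,t-\gamma(y))$ and its inverse change $\|\nabla\psi\|_2$ by at most a constant factor. The shear carries $f\,dS$ to the planar density $g=f\sqrt{1+|\nabla\gamma|^2}$. For a plane, integrating (8) in $\eta_3$ gives a constant times $\int_{\mathbb R^2}|\mathcal Fg(\xi)|^2|\xi|^{-1}d\xi$, which is the squared $\dot H^{-1/2}$ norm.

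## References

[BCC] A.-S. Bonnet-Ben Dhia, L. Chesnel, P. Ciarlet Jr., *T-coercivity for scalar interface problems between dielectrics and metamaterials*, ESAIM Math. Model. Numer. Anal. 46 (2012), 1363–1387.

[DM] L. Dobrzynski, A. A. Maradudin, *Electrostatic edge modes in a dielectric wedge*, Phys. Rev. B 6 (1972), 3810–3815.

[FJL] E. B. Fabes, M. Jodeit Jr., J. E. Lewis, *Double layer potentials for domains with corners and edges*, Indiana Univ. Math. J. 26 (1977), 95–114.

[GM] N. V. Grachev, V. G. Maz'ya, *The Fredholm radius of integral operators of potential theory*, Probl. Mat. Anal. 11 (1990), 109–133; translation in J. Soviet Math. 64 (1993), 1297–1313.

[Kr] M. G. Krein, *Compact linear operators on functional spaces with two norms*, translation in Integral Equations Operator Theory 30 (1998), 140–162.

[L] P. D. Lax, *Symmetrizable linear transformations*, Comm. Pure Appl. Math. 7 (1954), 633–647.

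[LP] M. de León-Contreras, K.-M. Perfekt, *The quasi-static plasmonic problem for polyhedra*, arXiv:2103.13071.

[M] I. Mitrea, *On the spectra of elastostatic and hydrostatic layer potentials on curvilinear polygons*, J. Fourier Anal. Appl. 8 (2002), 443–487.

[P] K.-M. Perfekt, *The transmission problem on a three-dimensional wedge*, Arch. Ration. Mech. Anal. 231 (2019), 1745–1780. Statements and numbering are cited from arXiv:1805.12544.

[Q] Y. Qiao, *Double layer potentials on three-dimensional wedges and pseudodifferential operators on Lie groupoids*, J. Math. Anal. Appl. 462 (2018), 428–447.

[S] A. Selberg, *Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series*, J. Indian Math. Soc. 20 (1956), 47–87.

[T] M. E. Taylor, *$L^p$-estimates on functions of the Laplace operator*, Duke Math. J. 58 (1989), 773–793.
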